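\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\vskip0.2cm\noindent{\small{\it #1}}\vskip0.1cm\noindent}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\e{\varepsilon}

\begin{document}
\title{On the Local Behavior of Solutions to Anisotropic Equations\\ with an Arbitrary Linear Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider bounded solutions to
\[
Lu+\dv'' A(x,u,\nabla u)=0,\qquad x=(x',x'')\in\R^s\times\R^n,
\]
where $L$ is linear and acts on $x'$, while $A$ is measurable in all the variables and behaves as the $p$-Laplacian in $x''$, $1<p<\infty$. We prove a H\"older estimate in $x''$ whose exponent and constant do not depend on $L$. The operator $L$ may be any Markov generator: degenerate, nonlocal, or acting on any number of variables. When $L$ is uniformly elliptic in divergence form with measurable coefficients, we deduce the H\"older continuity of solutions for all $p,s,n$. We also obtain an intrinsic Harnack inequality in the range $p+n(p-2)>0$, $(s-2)(p-2)<2$, which is optimal up to the endpoints.
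\vskip0.2cm\noindent{\bf MSC 2020:} 35J70, 35J75, 35B65, 60H15.
\vskip0.2cm\noindent{\bf Key Words:} Anisotropic $p$-Laplacian, Measurable Coefficients, Markov Generators, H\"older Continuity, Expansion of Positivity, Intrinsic Harnack Inequality.
\end{abstract}

\section{Introduction}
This paper is concerned with the De Giorgi--Nash--Moser theory of equations modeled on
\begin{equation}\label{proto}
\sum_{i=1}^s\partial_{ii}u+\sum_{i=s+1}^N\partial_i\big(a_i(x)|\partial_iu|^{p-2}\partial_iu\big)=0,\qquad 1<p<\infty,
\end{equation}
with measurable coefficients $a_i$ lying between two positive constants. For $p<2$, Ciani, Skrypnik and Vespri \cite{CSV} proved H\"older continuity and a Harnack inequality by treating the Laplacian as a substitute for a time derivative. Their work leads to the question of which property of the Laplacian makes the parabolic theory applicable.

We show that linearity and the maximum principle are enough. The H\"older estimate of DiBenedetto and Chen--DiBenedetto \cite{DB,CD} for $u_t=\dv A$ persists, with uniform constants, when $-\partial_t$ is replaced by the generator of an arbitrary Markov process (Theorem \ref{universal}). This gives H\"older continuity for \eqref{proto} for every $p$, and the Harnack inequality in the optimal open range of $p$, with measurable coefficients allowed in the linear part too.

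\subsection{The stochastic parabolic approach}
We first describe the idea formally. Let $Lu+\dv''A=0$ and let $X_t$ be the process generated by $L$. Then $U_t(y)=u(X_t,y)$ satisfies
\begin{equation}\label{bspde}
dU_t=-\dv A\,dt+d(\text{martingale}).
\end{equation}
This is a parabolic equation running backwards in time, and $L$ no longer appears in it. The martingale has the favorable sign in convex energy estimates, but we have no bound on its size. It can carry the solution from its infimum to its supremum in an arbitrarily short time, so there is no reduction of oscillation between constant levels. We therefore use levels that are themselves martingales, and we trap $U$ between two martingales whose distance decays geometrically.

\subsection{Definitions and Main Results}
Let $N=s+n$ with $s,n\ge1$, and let $\Omega\subset\R^N$ be open. Primes and double primes refer to the variables $x'\in\R^s$ and $x''\in\R^n$. We consider
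\begin{equation}\label{E}
\dv'\big(a(x')\nabla'u\big)+\dv''A(x,u,\nabla u)=0\quad\text{weakly in }\Omega,
\end{equation}
where $a$ is a measurable symmetric matrix with $C_1I\le a\le C_2I$. Of the nonlinear term we only require that the field $A=A(x,u(x),\nabla u(x))$ be measurable and satisfy
\begin{equation}\label{S}
A\cdot\nabla''u\ge C_1|\nabla''u|^p,\qquad |A|\le C_2|\nabla''u|^{p-1}.
\end{equation}
The numbers $s,n,p,C_1,C_2$ are {\it the data}. A function $u\in L^\infty_{loc}$ with $\nabla'u\in L^2_{loc}$ and $\nabla''u\in L^p_{loc}$ is a weak solution (supersolution) if
\[
\int_\Omega a\nabla'u\cdot\nabla'\varphi+A\cdot\nabla''\varphi\,dx=0\quad(\ge0)\qquad\text{for all }0\le\varphi\in C_o^\infty(\Omega).
\]
We work in the polydiscs $Q_{\theta,\rho}(x_o)=B'_\theta(x_o')\times B_\rho(x_o'')$.

\begin{theorem}\label{holder}
Let $1<p<\infty$. Every weak solution to \eqref{E}--\eqref{S} is locally H\"older continuous. More precisely, there exist $\gamma>1$ and $\alpha\in(0,1)$, depending only on the data, with the following property. If $\theta^2=M^{2-p}\rho^p$, $Q_{2\theta,2\rho}(x_o)\Subset\Omega$ and $\osc_{Q_{2\theta,2\rho}(x_o)}u\le M$, then
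\[
|u(x_1)-u(x_2)|\le\gamma M\Big(\frac{|x_1'-x_2'|}{\theta}+\frac{|x_1''-x_2''|}{\rho}\Big)^\alpha,\qquad x_1,x_2\in Q_{\theta,\rho}(x_o).
\]
\end{theorem}

\begin{remark}\upshape
H\"older continuity persists if an additive constant $C$ is allowed in \eqref{S}, as in \cite{CSV}. Indeed, the function $u+x_{N+1}$ and the field $(A,C+1)$ then satisfy \eqref{E}--\eqref{S} in one more variable, with new constants. No hypothesis on the truncations of $u$ is needed.
\end{remark}

\begin{theorem}\label{harnack}
Assume
\begin{equation}\label{range}
p+n(p-2)>0\qquad\text{and}\qquad(s-2)(p-2)<2.
\end{equation}
There exists $K>1$, depending only on the data, such that every non-negative weak solution to \eqref{E}--\eqref{S} with $u(x_o)>0$ satisfies
\begin{equation}\label{H}
u(x_o)\le K\inf_{Q_{\theta,\rho}(x_o)}u,\qquad\theta=u(x_o)^{\frac{2-p}2}\rho^{\frac p2},
\end{equation}
whenever $Q_{K\theta,K\rho}(x_o)\subset\Omega$. In particular, solutions in $\R^N$ that are bounded from below are constant. If either inequality in \eqref{range} is strictly reversed, both conclusions fail for an equation with $a=I$.
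\end{theorem}

Both theorems come from estimates in which the linear operator is arbitrary. Let $X_t$ be a time-homogeneous Markov process in a separable metric space $D$, with lifetime $\tau>0$, right-continuous paths and a right-continuous filtration. Let
\[
P_tf(x')=\E^{x'}[f(X_t);\,t<\tau]
\]
be its semigroup and $L$ its generator. We fix a finite measure $m$ on $D$ with $mP_t\le e^{ct}m$ for some $c$. It serves only to define null sets and integrability.

Let $B\subset\R^n$ be a ball. A bounded function $u$ on $D\times B$, with $\nabla''u\in L^p(m\otimes dx'')$, is a {\it supersolution} to
\begin{equation}\label{EL}
Lu+\dv''A=0
\end{equation}
if there is a field $A$ obeying \eqref{S} such that, for all $t>0$ and $0\le\varphi\in C_o^\infty(B)$,
\begin{equation}\label{mild}
\int_Bu\varphi\,dx''\ge P_t\Big(\int_Bu\varphi\,dx''\Big)-\int_0^tP_\sigma\Big(\int_BA\cdot\nabla\varphi\,dx''\Big)d\sigma\qquad m\text{-a.e. in }D.
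\end{equation}
A function with values in $[0,1]$ is a {\it solution} if $u$ and $1-u$ are supersolutions. Inequality \eqref{mild} is Dynkin's formula without the non-negative contribution of the boundary values (the exterior values, if $L$ is nonlocal). Weak solutions to \eqref{E} with values in $[0,1]$ are solutions in this sense, by Lemma \ref{weakmild}. Our main result is the following.

\begin{theorem}\label{universal}
Let $1<p<\infty$. There exist $\gamma>1$ and $\alpha\in(0,1)$, depending only on $n,p,C_1,C_2$ and not on $L$, with the following property. Let $0\le u\le1$ be a solution to \eqref{EL} in $D\times B_\rho$, and let $0<r\le\rho$, $0\le t\le r^p$. Then, for $m$-a.e. $x'\in D$ and a.e. $y_1,y_2\in B_r$,
\begin{equation}\label{U}
|u(x',y_1)-P_tu(x',y_2)|\le\gamma\Big(\frac r\rho\Big)^\alpha+2\big(1-P_{\rho^p}1(x')\big).
\end{equation}
\end{theorem}

For $t=0$ this is a H\"older estimate in $x''$. For $t>0$ it also gives H\"older regularity in $x'$, measured through the semigroup. The last term is twice the probability of leaving $D$ by time $\rho^p$, and it accounts for the distance from the boundary. It vanishes if the process is conservative. In that case, letting $\rho\to\infty$, solutions in $D\times\R^n$ are independent of $x''$ and invariant under $P_t$.

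Theorem \ref{universal} rests on an expansion of positivity, which is also uniform in $L$.

\begin{theorem}\label{expansion}
For every $\eta\in(0,1)$ there exist $\e,T>0$, depending only on $\eta,n,p,C_1,C_2$, such that every non-negative supersolution to \eqref{EL} in $D\times B_{3\rho}$ satisfies, for all $k>0$,
\[
\inf_{B_\rho}u(x',\cdot)\ge\e\Big\{P_{Tk^{2-p}\rho^p}\Big(\frac1{|B_\rho|}\int_{B_\rho}u\wedge k\,dx''\Big)(x')-\eta k\Big\}\qquad\text{for $m$-a.e. }x'\in D.
\]
\end{theorem}

\subsection{Novelty and Significance}
For $a=I$, Theorem \ref{holder} was known for $s=1$, $p>2$ by Liskevich and Skrypnik \cite{LS}, for $s=1$, $p<2$ by Liao, Skrypnik and Vespri \cite{LSV}, and for all $s$ and $p<2$ by \cite{CSV}. Other H\"older estimates for anisotropic equations with rough coefficients require nearly equal exponents \cite{DGV16} or an additional hypothesis on double truncations \cite{Adi}. To our knowledge, the degenerate case with $s\ge2$ and the case of measurable $a$ are new.

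For $a=I$ and $p<2$, a Harnack inequality is proved in \cite{CSV} under the first condition in \eqref{range}, in a domain whose size depends on $\|u\|_\infty$. Theorem \ref{harnack} removes this dependence and finds the second threshold, which governs the degenerate case. Harnack estimates for constant coefficients are given in \cite{CMV}. Byun and Kim \cite{BK} treat anisotropic equations in non-divergence form, where the admissible exponents necessarily depend on the ellipticity ratio. The range \eqref{range} does not.

We know of no earlier estimate of the form \eqref{U}. The choice $L=-\partial_t$ gives back the classical theorems of \cite{DB,CD}, with one proof for all $p$ (for a different unified proof see \cite{Liao}). Other admissible choices are $\Delta-\partial_t$, Kolmogorov and H\"ormander operators, fractional Laplacians, and generators of Markov chains, for which \eqref{EL} is a weakly coupled system. The estimate is uniform in the dimension $s$, and along singular perturbations such as $\delta\partial_{tt}-\partial_t$. Its proof does not use the Markov property beyond \eqref{bspde}, so it applies to backward stochastic equations of that form. The uniformity is also needed here: in the proof of Theorem \ref{harnack} we apply Theorem \ref{expansion} to a Doob transform of $L$ whose ellipticity ratio is not controlled.

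We borrow several ideas. The exponential change of variables is due to DiBenedetto, Gianazza and Vespri \cite{DGV08,DGV10}. We run it at a large rate and keep the zero order term it produces, so that the energy becomes a double-well functional as in Modica and Mortola \cite{MM}. This replaces the logarithmic estimates of \cite{CD,CSV}. De Giorgi's iteration was applied to backward stochastic equations by Qiu and Tang \cite{QT}, who proved maximum principles for $p=2$. The last step of the Harnack inequality is the argument of Krylov and Safonov \cite{KS}.

We do not treat the endpoints of \eqref{range}, coefficients $a$ depending on $x''$, or several distinct exponents in the nonlinear part.

\subsection{Structure of the paper}
Section \ref{S2} contains the energy and supremum estimates for \eqref{bspde}. Theorem \ref{expansion} is proved in Section \ref{S3}, Theorems \ref{universal} and \ref{holder} in Section \ref{S4}, and Theorem \ref{harnack} in Section \ref{S5}. The Appendix contains a standard computation and the counterexamples.
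\vskip0.2cm\noindent{\bf Notations}:
\begin{itemize}
\item[-] $B_r\subset\R^n$ and $B'_r\subset\R^s$ are balls. An omitted center is the origin.
\item[-] Infima and suprema of measurable functions are essential, and $b\wedge c=\min\{b,c\}$.
\item[-] The positive constants $\gamma,c$ may change from line to line. In statements about \eqref{EL} or random supersolutions they depend only on $n,p,C_1,C_2$. Otherwise they depend only on the data.
\end{itemize}

\section{Preliminaries}\label{S2}
\subsection{Functional and standard tools}
Let $1\le\lambda\le2$, $0\le v\in W^{1,p}(B_\lambda)$ and $|[v>0]|\le Y\le|B_1|/2$. The Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{sob}
\int_{B_\lambda}v\le\gamma\,Y^{1+\frac1n-\frac1p}\|\nabla v\|_{L^p(B_\lambda)}.
\end{equation}
If $Y_{j+1}\le Cb^jY_j^{1+1/n}$ and $Y_0$ is small in terms of $C,b,n$, then $Y_j\to0$ (\cite{DB}, Chap. I).

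We need the following facts on $L=\dv'(a\nabla')$, where $a$ is extended by $C_1I$ to all of $\R^s$. Let $P_t$ be its Dirichlet semigroup in $B_2'$. By \cite{Nash,Ar}, for $x',x_1',x_2'\in B_1'$, $t\le1$ and $|f|\le1$,
\begin{equation}\label{nash}
1-P_t1(x')\le\gamma t,\qquad|P_tf(x_1')-P_tf(x_2')|\le\gamma\big(|x_1'-x_2'|/\sqrt t\big)^{\alpha_o},
\end{equation}
with $\alpha_o>0$ depending on the data. Let $h_r$ be $r^{s-2}$ times the Green function of $B_r'$ with pole at the origin, extended by zero. By \cite{LSW} (by direct integration if $s=1$), for each fixed $\mu'>\max\{s-2,0\}$,
\begin{equation}\label{green}
h_r\ge c\ \text{ in }B'_{r/2},\qquad h_r(x')\le\gamma\,(r/|x'|)^{\mu'}.
\end{equation}
We also use the maximum principle and the weak and full Harnack inequalities for linear equations with bounded lower order terms (\cite{GT}, Theorems 8.16, 8.18, 8.20).

If $u$ is a weak supersolution to \eqref{E}, so is $u\wedge k$, with the field $A\chi_{[u<k]}$. This follows by testing with $\varphi\,(1\wedge(k-u)_+/\delta)$ and letting $\delta\to0$. The next lemma is proved in the Appendix.

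\begin{lemma}\label{weakmild}
Let $D\subset\R^s$ be a ball or an annulus. Let the weight $w(x')$ and the symmetric matrix $a(x')$ be measurable, and bounded above and below in $D$ by arbitrary positive constants. Let $u$ be bounded, with $\nabla'u\in L^2(D\times B)$ and $\nabla''u\in L^p(D\times B)$. Assume \eqref{S} and
\begin{equation}\label{weighted}
\int_{D\times B}a\nabla'u\cdot\nabla'\varphi+wA\cdot\nabla''\varphi\,dx\ge0,\qquad0\le\varphi\in C_o^\infty(D\times B).
\end{equation}
Suppose that either $u\ge0$, or $u$ is continuous in $\overline D\times B$ and vanishes on $\partial D\times B$. Then \eqref{mild} holds with $m=w\,dx'$, for the diffusion generated by $L=w^{-1}\dv'(a\nabla')$ and killed on $\partial D$.
\end{lemma}

\subsection{Properties of random supersolutions}
Fix a probability space with a right-continuous filtration $(\mathcal F_t)$, and write $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Let $U_t(y)$ and $A_t(y)$ be jointly measurable and adapted, for $t\in[0,T^*)$ and $y\in B$. Assume that $U$ is bounded and right-continuous in $t$ with values in $L^1(\PP\otimes dy)$, that $\nabla U$ is $p$-integrable on compact time intervals, and that $(U,A)$ satisfies \eqref{S}. We call $U$ a {\it random supersolution of rate} $\Lambda\ge0$ if
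\begin{equation}\label{RS}
\int U_t\varphi\ge\E_t\Big[\int U_{t'}\varphi+\int_t^{t'}\!\!\int\big(\Lambda U\varphi-A\cdot\nabla\varphi\big)\Big]
\end{equation}
for all $t\le t'<T^*$ and $0\le\varphi\in C_o^\infty(B)$. When no rate is mentioned, $\Lambda=0$. We use three elementary properties.
\begin{itemize}
\item[(a)] If $U$ is a random supersolution and $H_t$ is a bounded supermartingale, independent of $y$ and right-continuous in $L^1$, then $U+H$ is a random supersolution.
\item[(b)] The class is invariant under $U\mapsto k^{-1}U_{k^{2-p}r^pt}(ry)$, with the same $C_1,C_2$.
\item[(c)] If $u$ is a supersolution to \eqref{EL} and $X_0$ has law $m/m(D)$, then $U_t=u(X_t,\cdot)\chi_{[t<\tau]}$ is a random supersolution for $t\ge0$, with $A_t=A(X_t,\cdot)\chi_{[t<\tau]}$.
\end{itemize}
In (c), inequality \eqref{RS} follows from \eqref{mild} and the Markov property. The bound $mP_t\le e^{ct}m$ gives the integrability. It also gives the right-continuity, upon approximating $u$ in $L^1(m\otimes dy)$ by bounded continuous functions.

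\begin{lemma}[Energy estimate]\label{energy}
Let $U\ge0$ be a random supersolution of rate $\Lambda$, and $v=(1-U)_+$. For every Lipschitz function $\zeta(y)\ge0$ vanishing on $\partial B$, and all $t\le t'<T^*$,
\begin{equation}\label{EN}
\int v_t^2\zeta^p+\E_t\int_t^{t'}\!\!\int\big(C_1|\nabla v|^p+2\Lambda v(1-v)\big)\zeta^p\le\E_t\int v_{t'}^2\zeta^p+\gamma\,\E_t\int_t^{t'}\!\!\int v^p|\nabla\zeta|^p.
\end{equation}
\end{lemma}
\begin{proof}
By density, \eqref{RS} holds for non-negative $\mathcal F_t$-measurable $\varphi\in L^p(\PP;W_o^{1,p}(B))$. Thus $\varphi_\sigma=2v_\sigma\zeta^p$ is admissible at time $\sigma$, for a.e. $\sigma$. By convexity, $v_{\sigma+h}^2-v_\sigma^2\ge2v_\sigma(U_\sigma-U_{\sigma+h})$. Hence $M_\sigma=\int v_\sigma^2\zeta^p$ satisfies
\[
\E_\sigma M_{\sigma+h}-M_\sigma\ge\E_\sigma\int_\sigma^{\sigma+h}\!\!\int\big(\Lambda U_{\sigma'}\varphi_\sigma-A_{\sigma'}\cdot\nabla\varphi_\sigma\big)\,dy\,d\sigma'.
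\]
Apply $\E_t$, integrate over $\sigma\in(t,t')$, divide by $h$ and let $h\downarrow0$. The left-hand side tends to $\E_tM_{t'}-M_t$ by right-continuity. The Steklov averages of $U$ and $A$ converge in $L^{p/(p-1)}$. Therefore
\[
\E_tM_{t'}-M_t\ge2\,\E_t\int_t^{t'}\!\!\int\big(\Lambda Uv\zeta^p-A\cdot\nabla(v\zeta^p)\big).
\]
Since $U=1-v$ on $[v>0]$, conditions \eqref{S} and Young's inequality give \eqref{EN}.
\end{proof}

The next lemma takes the place of the critical mass lemma. De Giorgi's iteration requires level sets that are small almost surely, whereas we shall only control expectations. Raising the level by a supermartingale turns one kind of information into the other.

\begin{lemma}[Supremum estimate]\label{sup}
For $\eta,T\in(0,1]$ there exists $\Gamma=\Gamma(\eta,T,n,p,C_1,C_2)$ such that every random supersolution $U\ge0$ in $[0,T)\times B_2$ satisfies, for each $t\le T/2$, almost surely,
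\[
\sup_{B_1}(1-U_t)\le\eta+\Gamma\,\E_t\int_t^T\!\!\int_{B_2}(1-U)_+.
\]
\end{lemma}
\begin{proof}
Let $1\le\lambda<\lambda'\le2$ and $t\le\lambda T/2$. Take in \eqref{EN} a cut-off function between $B_\lambda$ and $B_{\lambda'}$, and average over $t'\in(\lambda T/2,\lambda'T/2)$. As $0\le v\le1$, we get
\begin{equation}\label{cac}
\int_{B_\lambda}v_t^2+\E_t\int_t^{\lambda T/2}\!\!\int_{B_\lambda}|\nabla v|^p\le\frac{\gamma}{T(\lambda'-\lambda)^p}\,\E_t\int_t^{\lambda'T/2}\!\!\int_{B_{\lambda'}}v.
\end{equation}
The process $H_t=\Gamma\,\E_t\int_t^T\int_{B_2}v$ is a bounded non-negative supermartingale. Set
\[
W=1-U-H-\frac\eta2,\qquad k_j=\frac\eta2(1-2^{-j}),\qquad\lambda_j=1+2^{-j-1},
\]
\[
Y_j=\sup_{t\le\lambda_jT/2}\big\|\,|[W_t>k_j]\cap B_{\lambda_j}|\,\big\|_{L^\infty(\PP)}.
\]
By \eqref{cac}, $\int_{B_{3/2}}v_t^2\le\gamma H_t/(T\Gamma)$ for $t\le3T/4$. On the set $[W_t>0]$ we have $v_t^2>\eta H_t/2$. It follows that
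\[
Y_j\le Y_0\le\frac{\gamma}{\eta T\Gamma},
\]
which is less than $|B_1|/2$ for large $\Gamma$.

By property (a), estimate \eqref{cac} also holds for $v_j=(W-k_j)_+$. We use it between $\lambda_{j+1}$ and $\lambda_j$, where its right-hand side is at most $\gamma2^{jp}Y_j$. Then \eqref{sob} and H\"older's inequality give
\[
\E_t\int_t^{\lambda_{j+1}T/2}\!\!\int_{B_{\lambda_{j+1}}}v_j\le\gamma\,Y_j^{1+\frac1n-\frac1p}\big(2^{jp}Y_j\big)^{\frac1p}=\gamma\,2^jY_j^{1+\frac1n}.
\]
We insert this in \eqref{cac}, now written between $\lambda_{j+2}$ and $\lambda_{j+1}$. By Chebyshev's inequality,
\[
Y_{j+2}\le\gamma\,T^{-1}\eta^{-2}\,2^{j(p+3)}\,Y_j^{1+\frac1n}.
\]
If $\Gamma$ is large enough, $Y_{2j}\to0$. Hence $W_t\le\eta/2$ in $B_1$ for $t\le T/2$.
\end{proof}

\section{Expansion of Positivity. Proof of Theorem \ref{expansion}}\label{S3}
Let $\zeta(y)=(3-|y|)_+$ and $\langle f\rangle=\int f\zeta^p/\int\zeta^p$. For $v\in W^{1,p}(B_3)$ with $0\le v\le1$, put
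\[
\mathcal E_\Lambda(v)=\big\langle C_1|\nabla v|^p+2\Lambda v(1-v)\big\rangle.
\]

\begin{lemma}\label{well}
For all $\eta,\nu\in(0,1)$ there exists $\Lambda=\Lambda(\eta,\nu,n,p,C_1)>0$ such that
\[
\langle v^2\rangle\le1-\frac\eta4\quad\Longrightarrow\quad\int_{B_2}v\le\nu\big(1+\mathcal E_\Lambda(v)\big).
\]
\end{lemma}
\begin{proof}
Otherwise there are $\Lambda_j\to\infty$ and $v_j$ with $\langle v_j^2\rangle\le1-\eta/4$, $\int_{B_2}v_j>\nu$ and $\mathcal E_{\Lambda_j}(v_j)\le|B_2|/\nu$. A subsequence converges in $L^1(B_3)$ to some $v\in W^{1,p}_{loc}(B_3)$ with $v(1-v)=0$. Hence $v\equiv0$ or $v\equiv1$, and both are excluded.
\end{proof}

\begin{lemma}\label{main}
For every $\eta\in(0,1)$ there exist $\e\in(0,1)$ and $0<T_1<T_2$, depending only on $\eta,n,p,C_1,C_2$, such that every random supersolution $U\ge0$ in $[0,2T_2)\times B_3$ satisfies
\begin{equation}\label{EP}
\inf_{B_1}U_t\ge\e\big(\E_t\langle U_{T_2}\wedge1\rangle-\eta\big)\qquad\text{a.s., for each }t\le T_1.
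\end{equation}
\end{lemma}
\begin{proof}
The numbers $T\in(0,1]$ and $\Lambda>0$ will be chosen below.
\step{STEP 1. CHANGE OF VARIABLES.}
Set
\[
k(\sigma)=e^{\Lambda(\sigma-T)},\qquad t(\sigma)=\int_0^\sigma k^{2-p},\qquad T_1=t(T/2),\qquad T_2=t(T).
\]
Define $V_\sigma=U_{t(\sigma)}/k(\sigma)$ and $\tilde A_\sigma=k(\sigma)^{1-p}A_{t(\sigma)}$, for $\sigma$ up to a time slightly larger than $T$. In the rest of the proof, $\E_\sigma$ denotes conditioning on $\mathcal F_{t(\sigma)}$. The pair $(V,\tilde A)$ satisfies \eqref{S}.

Let $F\in\mathcal F_{t(\sigma_o)}$ and $\varphi\ge0$. The function $g(\sigma)=\E[\chi_F\int U_{t(\sigma)}\varphi]$ is right-continuous. By \eqref{RS} it satisfies $g'\le k\,\E[\chi_F\int\tilde A\cdot\nabla\varphi]$ for $\sigma>\sigma_o$, in the sense of distributions. Since $(g/k)'=g'/k-\Lambda g/k$, the process $V$ is a random supersolution of rate $\Lambda$. As $V\ge0$, it is also one of rate $0$.

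\step{STEP 2. A MARTINGALE LEVEL.}
Let $v=(1-V)_+$. The last term in \eqref{EN} is at most $\gamma T$, whatever the value of $\Lambda$. We can therefore fix $T$, independently of $\Lambda$, so that
\begin{equation}\label{en2}
\langle v_\sigma^2\rangle+\E_\sigma\int_\sigma^T\mathcal E_\Lambda(v)\le\E_\sigma\langle v_T^2\rangle+\frac\eta4\le2,\qquad\sigma\le T.
\end{equation}
Let $\Gamma$ be given by Lemma \ref{sup} for $\eta/4$ and $T$; we may assume $\Gamma\ge1$. Put $\nu=\eta/(12\Gamma)$, and take $\Lambda$ from Lemma \ref{well}. Consider the positive martingale
\[
H_\sigma=\E_\sigma\langle v_T^2\rangle+\frac\eta2.
\]
On the event $[H_\sigma\ge1]$, the function $(1-V_\sigma-H_\sigma)_+$ vanishes. On the event $[H_\sigma<1]$, estimate \eqref{en2} gives $\langle v_\sigma^2\rangle\le1-\eta/4$, so Lemma \ref{well} applies. In both cases
\[
\int_{B_2}(1-V_\sigma-H_\sigma)_+\le\nu\big(1+\mathcal E_\Lambda(v_\sigma)\big).
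\]
Using \eqref{en2} once more, we obtain $\E_\sigma\int_\sigma^T\int_{B_2}(1-V-H)_+\le3\nu$.

\step{CONCLUSION.}
We apply Lemma \ref{sup} to $V+H$. For $\sigma\le T/2$ it gives $1-V_\sigma-H_\sigma\le\eta/4+3\nu\Gamma=\eta/2$ in $B_1$. Since $1-v_T^2\ge1-v_T=U_{T_2}\wedge1$, we have
\[
V_\sigma\ge1-\E_\sigma\langle v_T^2\rangle-\eta\ge\E_\sigma\langle U_{T_2}\wedge1\rangle-\eta\qquad\text{in }B_1.
\]
Finally $U_{t(\sigma)}\ge e^{-\Lambda T}V_\sigma$, which proves \eqref{EP} with $\e=e^{-\Lambda T}$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{expansion}}
For $f\ge0$ we have $\langle f\rangle\ge c|B_1|^{-1}\int_{B_1}f$. Use properties (c) and (b), and apply Lemma \ref{main} at $t=0$, with $c\eta$ in place of $\eta$. \qed

\section{H\"older Continuity. Proof of Theorems \ref{universal} and \ref{holder}}\label{S4}
\subsection{Proof of Theorem \ref{universal}}
Let $U$ and $\hat U$ be the random supersolutions associated with $u$ and $1-u$ by property (c). Then $U_t+\hat U_t=\chi_{[t<\tau]}$. Let $\pi_t=\E_t\chi_{[\tau\le\rho^p]}$. Take $\e,T_1,T_2$ from Lemma \ref{main} with $\eta=1/4$, and set
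\[
\omega_j=(1-\e/2)^j,\qquad r_j=\delta^{j+1}\rho,\qquad t_j=\omega_j^{2-p}r_j^p.
\]
Here $\delta\le1/3$ is fixed so small that $2T_2t_0\le\rho^p$ and $2T_2t_{j+1}\le T_1t_j$ for all $j$.

We claim that there exist bounded martingales $H^j,\hat H^j$, independent of $y$, such that
\begin{equation}\label{trap}
U\ge H^j,\quad\hat U\ge\hat H^j\quad\text{in }[0,2T_2t_j)\times B_{3r_j},\qquad H^j+\hat H^j=(1-\omega_j)(1-2\pi).
\end{equation}
For $j=0$ we take both equal to zero. Assume \eqref{trap} for some $j$. Then $V=U-H^j$ and $\hat V=\hat U-\hat H^j$ are non-negative random supersolutions in that cylinder. On the event $[\tau>\rho^p]$ their sum is at least $\omega_j$. Therefore
\begin{equation}\label{sum}
V\wedge\omega_j+\hat V\wedge\omega_j\ge\omega_j\,\chi_{[\tau>\rho^p]}.
\end{equation}
By property (b) and Lemma \ref{main},
\[
V_t\ge K_t:=\e\Big(\E_t\big\langle V_{T_2t_j}(r_j\,\cdot)\wedge\omega_j\big\rangle-\frac{\omega_j}4\Big)\qquad\text{in }[0,T_1t_j]\times B_{r_j}.
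\]
In the same way $\hat V\ge\hat K$, with the analogous martingale $\hat K$. By \eqref{sum},
\[
K+\hat K\ge\e\omega_j\Big(\frac12-\pi\Big)=(\omega_j-\omega_{j+1})(1-2\pi).
\]
Hence \eqref{trap} holds at step $j+1$ with
\[
H^{j+1}=H^j+K,\qquad\hat H^{j+1}=(1-\omega_{j+1})(1-2\pi)-H^{j+1}\le\hat H^j+\hat K.
\]
This proves the claim. Since $U\le1-\hat U$, it implies
\[
H^j\le U\le H^j+\omega_j+2\pi\qquad\text{in }[0,2T_2t_j)\times B_{3r_j}.
\]
Both bounds are martingales. Thus, for $t<2T_2t_j$ and a.e. $y_1,y_2\in B_{3r_j}$, the numbers $U_0(y_1)=u(X_0,y_1)$ and $\E_0U_t(y_2)=P_tu(X_0,y_2)$ lie in the same interval, of length
\[
\omega_j+2\pi_0=\omega_j+2\big(1-P_{\rho^p}1(X_0)\big).
\]
There is $\delta_1\in(0,1)$, depending only on $n,p,C_1,C_2$, such that $r\le\delta_1^{j+1}\rho$ implies $r\le3r_j$ and $r^p<2T_2t_j$. The largest such $j$ gives \eqref{U}. If $r>\delta_1\rho$, the estimate is trivial. \qed

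\subsection{Proof of Theorem \ref{holder}}
The map $u\mapsto M^{-1}u(\theta x',\rho x'')$ preserves \eqref{E}--\eqref{S} and the data when $\theta^2=M^{2-p}\rho^p$. So we may assume $\theta=\rho=1$ and $0\le u\le1$ in $Q_{2,2}$. By Lemma \ref{weakmild}, Theorem \ref{universal} applies with $D=B_2'$.

Let $\bar x\in Q_{1,1}$ and $r<1$. We use \eqref{U} around $\bar x''$, with $t=r^p$ and with $\sqrt r$ in place of $\rho$. By the first inequality in \eqref{nash},
\[
|u(x',y_1)-P_{r^p}u(x',y_2)|\le\gamma\big(r^{\alpha/2}+r^{p/2}\big)\qquad\text{for a.e. }x'\in B_1',\quad y_1,y_2\in B_r(\bar x'').
\]
By the second, the oscillation of $P_{r^p}u(\cdot,y_2)$ in $B'_{r^p}(\bar x')\cap B_1'$ is at most $\gamma r^{p\alpha_o/2}$. Hence the oscillation of $u$ in $Q_{r^p,r}(\bar x)\cap Q_{1,1}$ is at most $\gamma$ times a fixed positive power of $r$. \qed

\section{Harnack Inequality. Proof of Theorem \ref{harnack}}\label{S5}
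The case $p=2$ is classical \cite{Serrin}, so let $p\ne2$. By Theorem \ref{holder}, solutions are continuous. Put
\[
\ell(\theta,\rho)=\Big(\frac{\theta^2}{\rho^p}\Big)^{\frac1{2-p}},\qquad u^{\theta,\rho}(x)=\frac{u(\theta x',\rho x'')}{\ell(\theta,\rho)}.
\]
These rescalings form a group that preserves the class of equations. The main task is to enlarge a polydisc of positivity in both sets of variables, without losing its intrinsic proportions.

\begin{lemma}\label{doubling}
Assume \eqref{range}. There exist $\lambda_o\in(0,1]$ and $\kappa>0$, depending only on the data, with $\beta:=(p-2\kappa)/(2-p)>0$ and with the following property. For each $\delta\in(0,1]$ there exists $K(\delta)$, depending also on the data, such that, if $u\ge0$ is a solution in $Q_{K(\delta),K(\delta)}$ and $u\ge\delta$ in $Q_{1,1}$, then
\[
u^{\theta,\rho}\ge\lambda_o\ \text{ in }Q_{1,1}\qquad\text{for some }\theta,\rho\in[2,K(\delta)].
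\]
If $\delta=\lambda_o$, one can take $\theta=\rho^\kappa$.
\end{lemma}

In the two proofs below, all the sets involved have diameter bounded in terms of $\delta$ and the data. We take $K(\delta)$ so large that $Q_{K(\delta),K(\delta)}$ contains their closures.

\subsection{Proof of Lemma \ref{doubling} for $p>2$}
Let $\mu=2/(p-2)$. Condition \eqref{range} means $\mu>s-2$, so we may fix $\mu'<\mu$ in \eqref{green}.

\step{STEP 1. AN APPROXIMATE MAXIMUM PRINCIPLE.}
Let $D\subset B_R'$ be a ball or an annulus, and $k>0$. Let $v\le k$ be a solution of finite energy in $D\times B_{2\varrho}$, continuous up to the boundary, with $v\le0$ on $\partial D\times B_{2\varrho}$. We claim that for every $\eta\in(0,1)$ there is $c_\eta>0$ such that
\begin{equation}\label{MP}
k^{p-2}R^2\le c_\eta\varrho^p\quad\Longrightarrow\quad v\le\eta k\ \text{ in }D\times B_\varrho.
\end{equation}
By Lemma \ref{weakmild}, $-v_+$ satisfies \eqref{mild}. So $k-v_+(X_t,\cdot)\chi_{[t<\tau]}$ is a non-negative random supersolution. After the rescaling (b), Lemma \ref{sup} with $\eta/2$ and $T=1$ gives
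\[
\frac1k\sup_{B_\varrho}v(x',\cdot)\le\frac\eta2+\Gamma|B_2|\,k^{p-2}\varrho^{-p}\,\E^{x'}\tau.
\]
The function $\E^{x'}\tau$ solves $Lf=-1$ with zero boundary values, so it is at most $\gamma R^2$. This proves \eqref{MP}.

\step{STEP 2. POSITIVITY ALONG THE LINEAR VARIABLES.}
Suppose $u\ge k$ in $Q_{r,\rho}$. In the annulus $D=\{r<|x'|<2Sr\}$ consider $h=cS^{-\mu'}h_{2Sr}$. By \eqref{green} we can choose $c$ so that $h\le1$ in $D$. Since $\mu'<\mu$, we can then fix $S\ge2$, depending only on the data, so that $h\ge3S^{-\mu}$ for $r\le|x'|\le Sr$. Apply \eqref{MP} to $v=kh-u$, with $\eta=S^{-\mu}$, on balls with arbitrary centers inside $B_\rho$. We get
\[
u\ge2S^{-\mu}k\ \text{ in }Q_{Sr,\rho-\sigma},\qquad\sigma=\gamma\,(k^{p-2}r^2)^{1/p}.
\]
We iterate this from $Q_{1,1}$, with $r_j=S^j$ and $k_j=\lambda2^{j-J}S^{-j\mu}$ for $0\le j\le J$. As $k_j^{p-2}r_j^2=(\lambda2^{j-J})^{p-2}$, the losses $\sigma$ add up to at most $\gamma\lambda^{(p-2)/p}$. This is less than $1/2$ for a $\lambda$ depending only on the data. The iteration can start whenever $\lambda2^{-J}\le\delta$, and it ends with $u\ge\lambda S^{-J\mu}$ in $Q_{S^J,1/2}$. Hence there is $r_o=r_o(\delta)\ge2^p$ such that
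\begin{equation}\label{source}
u(x)\ge c\,|x'|^{-\mu}\qquad\text{for }r_o\le|x'|\le\frac{K(\delta)}{4S},\quad|x''|<\frac12,
\end{equation}
where $c$ does not depend on $\delta$.

\step{STEP 3. A DOOB TRANSFORM.}
Let $\Phi=\sum_{j\in\mathbb Z}2^{-j\mu}h_{2^j}$. Only the terms with $2^j>|x'|$ contribute, so \eqref{green} and $\mu'<\mu$ give
\[
c\,|x'|^{-\mu}\le\Phi(x')\le\gamma\,|x'|^{-\mu}.
\]
Each $h_{2^j}$ is a non-negative subsolution for $L$ in $\R^s\setminus\{0\}$. By Caccioppoli's inequality the series converges in $W^{1,2}_{loc}$ there, and so $L\Phi\ge0$.

Set $v=u/\Phi$ and $\tilde A=\Phi^{1-p}A$. This pair satisfies \eqref{S}. For test functions $\varphi\ge0$ supported away from $\{x'=0\}$,
\[
\int\Phi^2a\nabla'v\cdot\nabla'\varphi=\int a\nabla'u\cdot\nabla'(\Phi\varphi)-\int a\nabla'\Phi\cdot\nabla'(u\varphi)\ge-\int\Phi^p\tilde A\cdot\nabla''\varphi.
\]
By Lemma \ref{weakmild}, $v$ is a supersolution to \eqref{EL} in $D\times B_{12}$, for the operator
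\[
\tilde L=\Phi^{-p}\dv'(\Phi^2a\nabla')\qquad\text{on}\qquad D=\{r_o<|x'|<4^Ir_o\}.
\]
The integer $I$ will be chosen shortly. By \eqref{source}, the mean of $v\wedge1$ over $B_4$ is at least some $c_1>0$ at every point of $D$. Apply Theorem \ref{expansion} with $k=1$, $\rho=4$ and $\eta=c_1/4$. It gives $c_2,T>0$, {\it independent of $I$ and $\delta$}, such that
\begin{equation}\label{cond}
v(x',\cdot)\ge c_2\ \text{ in }B_4\qquad\text{for a.e. $x'$ with }\tilde P_T1(x')\ge\tfrac12.
\end{equation}

It remains to estimate $\tilde P_T1$. Let $\phi(x')=\E^{x'}e^{-\tilde\tau}$ be the solution of $\tilde L\phi=\phi$ in $D$ with $\phi=1$ on $\partial D$. Then $0\le\phi\le1$ and $1-\tilde P_T1\le e^T\phi$. Consider a ball $B'_{|z|/2}(z)\subset D$ and rescale it to $B_1'$. Since $\Phi^{p-2}|x'|^2$ is comparable to $1$, the equation becomes $\dv'(\hat a\nabla'\phi)=g\phi$, with $\hat a$ and $g$ bounded above and below in terms of the data. Let $G$ be the Green function of $\dv'(\hat a\nabla')$ in $B_1'$ with pole at the origin. By \eqref{green} and the linear Harnack inequality, in the rescaled variables
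\[
\phi(0)\le\sup_{B_1'}\phi-\int_{B_1'}Gg\phi\le\sup_{B_1'}\phi-c\,\phi(0).
\]
Put $R=2^Ir_o$. Iterating this estimate, we find $\phi\le(1+c)^{1-I}$ for $R/2<|x'|<2R$. We fix $I$ so that $e^T(1+c)^{1-I}\le1/2$. By \eqref{cond} and continuity,
\[
u\ge c\,R^{-\mu}\qquad\text{on }\partial B_R'\times B_4.
\]

\step{CONCLUSION.}
Let $k=\lambda_1R^{-\mu}$, with $\lambda_1$ small in terms of the data only. Then \eqref{MP} applies to $k-u$, with $D=B_R'$, $\varrho=2$ and $\eta=1/2$. It gives $u\ge k/2$ in $Q_{R,2}$. Since $\ell(R,2)=2^{p/(p-2)}R^{-\mu}$, this is the assertion with $\theta=R=R(\delta)$, $\rho=2$ and $\lambda_o$ independent of $\delta$. Finally set $\kappa=\log_2R(\lambda_o)\ge p$, so that $\beta>0$. \qed

\subsection{Proof of Lemma \ref{doubling} for $p<2$}
Condition \eqref{range} reads $n(2-p)<p$. Fix $q<1$ with $q>\max\{2-p,\,n(2-p)/p\}$, and put
\[
\vartheta=\frac{q+p-2}q\in(0,1),\qquad l=\frac p{1-\vartheta}.
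\]
Then $n(1-\vartheta)<p$, that is, $l>n$.

Let $v\ge0$ be a weak supersolution and $\zeta(x'')$ a cut-off function between $B_{\rho/2}$ and $B_\rho$. Set $\mathcal N(x')=\int v^q\zeta^l\,dx''$. We test with $v^{q-1}\zeta^l\psi(x')$, where $\psi\ge0$. Young's and H\"older's inequalities, together with $l-p=l\vartheta$, give the weak inequality
\begin{equation}\label{N}
L\mathcal N+c\int\big(|\nabla'v^{\frac q2}|^2+|\nabla''v^{\frac{q\vartheta}p}|^p\big)\zeta^l\,dx''\le\frac\gamma{\rho^p}\int v^{q\vartheta}\zeta^{l-p}\,dx''\le\gamma\,\rho^{n(1-\vartheta)-p}\mathcal N^\vartheta.
\end{equation}
As usual, $v$ is first increased by a positive constant, which is sent to zero in the resulting estimates.

\step{STEP 1. FROM MEASURE TO POINTWISE INFORMATION.}
We claim that for each $c_1\in(0,1)$ there exist $c_2,K_1>0$ such that every supersolution $v\ge0$ in $Q_{K_1,K_1}$ satisfies
\begin{equation}\label{meas}
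|[v\ge c_1]\cap Q_{1,1}|\ge c_1\quad\Longrightarrow\quad v\ge c_2\ \text{ in }Q_{1,1}.
\end{equation}
By truncation we may assume $v\le1$. Then \eqref{N} implies $L(\mathcal N\wedge1)\le\gamma\rho^{n(1-\vartheta)-p}$, and the right-hand side tends to zero as $\rho\to\infty$. For $\rho\ge2$, the integral of $\mathcal N\wedge1$ over $B_1'$ is bounded below in terms of $c_1$. If $\rho=\rho(c_1)$ is large, the weak Harnack inequality for $L$ bounds $\mathcal N$ from below in $B_2'$. By Jensen's inequality, the mean of $v(x',\cdot)$ over $B_\rho$ is then at least some $c_3=c_3(c_1)>0$, for a.e. $x'\in B_2'$.

Apply Theorem \ref{expansion} with $D=B_2'$ and $\eta=c_3/4$. Since $p<2$, by \eqref{nash} we can choose $k\le1$ so small that $P_{Tk^{2-p}\rho^p}1\ge1/2$ in $B_1'$. As $v\wedge k\ge kv$, we obtain \eqref{meas} with $c_2=\e kc_3/4$.

\step{STEP 2. CHOICE OF AN INTRINSIC POLYDISC.}
Let $w=u\wedge1$, and let $F(\theta,r)$ be the mean of $(w^{\theta,r})^q$ over $Q_{1,1}$. If $\theta>r^{p/2}$, then $F<1$. If $\theta,r\ge1$, the hypothesis $u\ge\delta$ in $Q_{1,1}$ gives
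\[
F(\theta,r)\ge\delta^q\,\theta^{-s-2l/p}\,r^{l-n}.
\]
Fix $\kappa\in(0,p/2)$ with $\kappa(s+2l/p)<l-n$; in particular $\beta>0$. Let $\theta(r)$ be the largest $\theta$ such that $F(\theta,r)\ge1$. For a large integer $J=J(\delta)$ we then have
\[
2\le r^\kappa\le\theta(r)\le r^{p/2}\qquad\text{for }2^J\le r\le4^J.
\]
Since $\theta(4^J)/\theta(2^J)\le2^{pJ}$, there is $r=2^i$, with $J\le i<2J$, such that $\theta(2r)\le2^p\theta(r)<4\theta(r)$. Hence $F(4\theta(r),2r)<1$. The supersolution $v=w^{\theta(r),r}$ therefore satisfies
\begin{equation}\label{two}
\int_{Q_{1,1}}v^q\ge|Q_{1,1}|,\qquad\int_{Q_{4,2}}v^q\le\gamma,
\end{equation}
with $\gamma$ independent of $\delta$.

\step{STEP 3. THE INTEGRAL DOES NOT CONCENTRATE.}
Test \eqref{N}, for $\rho=2$, with the square of a cut-off function in $x'$, and absorb the mixed term. By \eqref{two},
\[
\int_{Q_{1,1}}|\nabla'v^{\frac q2}|^2+|\nabla''v^{\frac{q\vartheta}p}|^p\le\gamma.
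\]
It follows that $f(x')=\int_{B_1}v^q\,dx''$ is bounded in $W^{1,1}(B_1')$, hence in $L^{1+1/s}(B_1')$. Let $\mathcal G$ be the set of $x'\in B_1'$ such that $\|v^{q\vartheta/p}(x',\cdot)\|_{W^{1,p}(B_1)}\le M$. Its complement has measure at most $\gamma M^{-p}$. Thus, for $M$ depending only on the data,
\[
\int_{\mathcal G\times B_1}v^q\ge\tfrac12|Q_{1,1}|.
\]
Since $1/p-1/n<\vartheta/p$, the Sobolev embedding on each slice bounds $v^q$ in $L^{1+\sigma}(\mathcal G\times B_1)$, for some $\sigma>0$. By H\"older's inequality, the hypothesis of \eqref{meas} holds with $c_1$ depending only on the data. Hence $v\ge\lambda_o:=c_2$ in $Q_{1,1}$. As $\ell(\theta,r)$ is increasing in $\theta$ and $\theta(r)\ge r^\kappa$, we conclude that $u^{r^\kappa,r}\ge\lambda_o$ in $Q_{1,1}$. \qed

\subsection{Conclusion of the Proof of Theorem \ref{harnack}}
By scaling we assume $x_o=0$ and $u(0)=\theta=\rho=1$. Note that $\ell(r^\kappa,r)=r^{-\beta}$. With $b=1\wedge\kappa$, the function $d(x)=\max\{|x'|^{1/\kappa},|x''|\}^b$ is subadditive.

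Let $\bar x$ be a maximum point of $(1-d)^{\beta/b}u$ in $\overline{Q_{1,1}}$, and write $u(\bar x)=r^{-\beta}$. The maximum is at least $1$, so $r^b\le1-d(\bar x)$. By maximality,
\[
u(x)\le2^{\beta/b}r^{-\beta}\qquad\text{whenever }d(x-\bar x)\le r^b/2.
\]
Let $\bar u=u(\bar x+\cdot)$. The solution $\bar u^{r^\kappa,r}$ equals $1$ at the origin and lies between $0$ and $2^{\beta/b}$ in a fixed polydisc. By Theorem \ref{holder} it is at least $1/2$ in $Q_{c^\kappa,c}$, for some $c\in(0,1)$. Equivalently, with $R_0=cr$,
\[
\bar u^{R_0^\kappa,R_0}\ge\delta:=c^\beta/2\qquad\text{in }Q_{1,1}.
\]
Apply Lemma \ref{doubling} once with this $\delta$, obtaining $\theta_1,\rho_1\in[2,K(\delta)]$, and then repeatedly with $\lambda_o$ in place of $\delta$. We get radii $R_j$, with $2\le R_{j+1}/R_j\le K(\lambda_o)$, such that
\[
u\ge\lambda_o\,\ell(\theta_1,\rho_1)\,R_j^{-\beta}\qquad\text{in }Q_{\theta_1R_j^\kappa,\,\rho_1R_j}(\bar x).
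\]
We stop at the first $j$ with $R_j\ge1$, so that $R_j\le K(\lambda_o)$. All the polydiscs used lie in $Q_{K,K}$, with $K$ depending only on the data, and the last one contains $Q_{1,1}$. This proves \eqref{H}.

If $u$ is a non-constant solution in $\R^N$ bounded from below, apply \eqref{H} to $u-\inf u$ and let $\rho\to\infty$ to reach a contradiction. The counterexamples are in Section \ref{ex}. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{weakmild}}
The process is the diffusion associated with the Dirichlet form $\int a\nabla f\cdot\nabla f\,dx'$ on $W_o^{1,2}(D)\subset L^2(m)$, see \cite{FOT}. Its semigroup is symmetric, so $mP_t\le m$.

Fix $0\le\varphi\in C_o^\infty(B)$, and put $f=\int u\varphi\,dx''$ and $g=\int A\cdot\nabla\varphi\,dx''$. Let $\psi\ge0$ be bounded and $\psi_t=P_t\psi$. For $t>0$, the function $\psi_t$ is bounded and belongs to the domain of $L$. On each component of $D$ it is either positive or identically zero. We have
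\[
\frac d{dt}\int f\psi_t\,dm=\int f\,L\psi_t\,dm\le-\int a\nabla f\cdot\nabla\psi_t\,dx'\le\int g\psi_t\,dm.
\]
The last inequality is \eqref{weighted}. The middle one is an equality if $f\in W_o^{1,2}(D)$. If $f\ge0$, it follows by pairing $L\psi_t$ with $f\,(1\wedge\psi_t/\delta)\in W_o^{1,2}(D)$, discarding a non-positive term and letting $\delta\to0$. Integrating in $t$ and using the symmetry of $P_t$, we get $P_tf-f\le\int_0^tP_\sigma g\,d\sigma$. This is \eqref{mild}. \qed

\subsection{Optimality of the range \eqref{range}}\label{ex}
The following functions are locally bounded variants of the examples of Giaquinta and Marcellini \cite{Giaq,Marc}. Each is a non-negative, non-constant solution in $\R^N$ of
\[
\Delta'u+\dv''\big(b(x)|\nabla''u|^{p-2}\nabla''u\big)=0,
\]
with $b$ between two positive constants, and each vanishes on a hyperplane. This contradicts the Liouville property, and also \eqref{H} for large $\rho$.

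Let $(s-2)(p-2)>2$. Then $p>2$ and $\mu=2/(p-2)<s-2$. Take
\[
u=|x_N|^{\frac p{p-2}}g(x'),\qquad g=(1+|x'|^2)^{-\mu/2}.
\]
A direct computation gives
\[
\dv''\big(|\nabla''u|^{p-2}\nabla''u\big)=c_p|x_N|^{\frac p{p-2}}g^{p-1},\qquad-\Delta'g=\mu\Big(s-(\mu+2)\frac{|x'|^2}{1+|x'|^2}\Big)g^{p-1},
\]
with $c_p>0$. So $b(x')=-\Delta'g/(c_pg^{p-1})$ has the required properties.

Let $p+n(p-2)<0$. Then $p<2$ and $p/(2-p)<n$. With $r=|x''|$, take
\[
u=|x_1|^{\frac2{2-p}}g(r),\qquad g=\big(1+r^{\frac p{p-1}}\big)^{-\frac{p-1}{2-p}}.
\]
For suitable positive constants $c_p,c_p'$,
\[
\Delta'u=c_p|x_1|^{\frac{2(p-1)}{2-p}}g,\qquad|\nabla''u|^{p-2}\nabla''u=-c_p'|x_1|^{\frac{2(p-1)}{2-p}}g\,x''.
\]
The equation holds with
\[
b(r)=\frac{c_p}{c_p'\,r^ng(r)}\int_0^r\sigma^{n-1}g(\sigma)\,d\sigma.
\]
This function is continuous and positive. It has finite positive limits at $0$ and at $\infty$, because $g\sim r^{-p/(2-p)}$ at infinity and $p/(2-p)<n$.

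\end{document}
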